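\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Testing the allocation of time-dependent flux without calibrating the flux line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Hamiltonian of a flux-driven superconducting circuit depends on how the flux is allocated among its inductive elements. A fast-ramp experiment on fluxonium is taken to have confirmed the allocation predicted by theory. Here we determine when such a test is possible if the response of the flux line is unknown. For fluxonium, a change of allocation acts exactly as a linear filter on the pulse. As a result, the reported ramp does not by itself separate the two models that it compares: the rejected model with a $1\,$ns Gaussian edge and the accepted model with a $1.06\,$ns edge give the same final state, with fidelity above $0.999$. We replace the ramp by a null test that holds for every stable linear line, and prove that no test avoiding the null frequency can succeed. For inductively shunted circuits with two or more coupled junctions, we prove that finitely many ac Stark shifts generically determine the entire allocation, with no knowledge of the line.
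\end{abstract}

\maketitle

\section{Introduction}

Flux pulses drive many of the gates and parametric processes of circuit quantum electrodynamics. A model of such a pulse must specify the terms of the Hamiltonian in which the flux appears. Choices that agree for static flux differ, once the flux varies, by a term proportional to its time derivative.

You, Sauls, and Koch identified the allocation for which this term is absent in a lumped circuit \cite{You2019}. Riwar and DiVincenzo showed that in an extended device it depends on the geometry and on the field profile, and proposed relaxation rates and Berry phases as signatures \cite{Riwar2022}. Later work has generalized the formalism \cite{Stokes2025} and given methods to compute the drive parameters from a layout \cite{Lu2025,Kruti2026}. These works go from the device to the Hamiltonian. In the opposite direction, Bryon \emph{et al.} \cite{Bryon2022} ramped the flux of a fluxonium in $1\,$ns. Using the sudden approximation, they concluded that their data support the inductor allocation and rule out the junction allocation without the derivative term. Drive amplitudes have also been inferred from driven spectra in particular devices \cite{Schneider2018,Lu2023}. We know of no general criterion for when the allocation can be inferred from data.

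In this work, we give such a criterion. It accounts for the fact that the flux on the chip differs from the programmed waveform by an unknown filter. We first show that the conclusion of Ref.~\cite{Bryon2022} does not follow from the ramp described there (Theorem~\ref{th:ramp}). We then give a test, for the same device, that separates the same two models without the sudden approximation and without calibration, along with a matching impossibility result (Theorem~\ref{th:null}). Finally, we go from a choice between two models to a measurement of the allocation in circuits with any number of modes (Theorem~\ref{th:multi}). All results are analytical. We report no new data, and nothing here contradicts the theory of Ref.~\cite{You2019}.

\section{Theory}

We set $\hbar=1$, drop multiples of the identity from Hamiltonians, and write $\|f\|_1=\int|f|\,dt$. For reduced external flux $\phi(t)$, the fluxonium allocations are
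\begin{align}
\label{eq:Hm}
H_m[\phi]={}&4E_Cn^2-E_J\cos(\varphi+m\phi)\nonumber\\
&+\tfrac12E_L[\varphi-(1-m)\phi]^2,
\end{align}
with $[\varphi,n]=i$. In the terms of Ref.~\cite{Bryon2022}, $m=0$ is the inductor allocation and $m=1$ is the incomplete junction allocation. With capacitances $C_J$ across the junction and $C_L$ across the inductor, the rule of Ref.~\cite{You2019} gives $m=C_L/(C_J+C_L)$. Effective capacitances can be negative \cite{Riwar2022}, so we allow any real $m$.

Let $\psi$ evolve under $H_m[\phi]$. The translated state $e^{-im\phi n}\psi$ evolves under $H_0[\phi]+m\dot\phi\,n$. Its kinetic term is $4E_C(n+q)^2$ with $q=m\dot\phi/8E_C$. Multiplying the state by $e^{iq\varphi}$ removes $q$ from that term and adds $-\dot q\varphi$. After completing the square in the inductive energy, we find that $e^{iq\varphi}e^{-im\phi n}\psi$ evolves under $H_0[\phi_{\rm eff}]$, where
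\begin{equation}
\label{eq:eff}
\phi_{\rm eff}=\phi+\frac{m}{\omega_L^2}\ddot\phi,\qquad \omega_L=\sqrt{8E_CE_L}.
\end{equation}
Before and after the drive we have $q=0$, and the transformation maps eigenstates to eigenstates. Hence $H_m[\phi]$ and $H_0[\phi_{\rm eff}]$ give identical transition probabilities, at any drive amplitude and speed. The derivation also holds if $E_J$ depends on time. It is an instance of the known equivalence of charge and flux drives \cite{Verney2019,Lewellen2025,Huang2026}. Our interest is in what it implies for tests of the allocation.

By Eq.~\eqref{eq:eff}, the allocation acts as a filter with transfer function
\begin{equation}
D_m(\omega)=1-m\omega^2/\omega_L^2 .
\end{equation}
This filter is in series with the flux line. An \emph{input} is a real waveform $u(t)$ such that $u(-\infty)=0$ and $\dot u$ is a Schwartz function. Its \emph{spectrum} is the support of the Fourier transform of $\dot u$, and it is a \emph{pulse} if also $u(+\infty)=0$. The flux on the chip is
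\begin{equation}
\phi=\phi_a+\delta,\qquad \delta=h*u,
\end{equation}
where $\phi_a$ is the dc bias. A \emph{line} is any causal and stable response $h$, that is, a real measure on $t\ge0$ with finite total variation $\|h\|$. This covers delays, reflections, and filters. We denote its transfer function by $\hat h(\omega)$.

An experiment prepares an eigenstate, applies an input, and then measures the level occupations. It depends on $m$ and $h$ only through the product $\hat hD_m$. In particular, calibrating the line by such experiments on the same qubit cannot separate the two factors. We say that an allocation \emph{cannot be excluded} by a class of inputs if there is a sequence of lines, with bounded $\|h\|$, along which its predictions converge to the true probabilities for every input in the class.

We also consider circuits with $N$ modes and $K$ junctions,
\begin{align}
\label{eq:Hx}
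H_x={}&\tfrac12n^TM^{-1}n+\tfrac12(\varphi-x\delta)^T\Lambda(\varphi-x\delta)\nonumber\\
&-\sum_{k=1}^KE_k\cos[b_k\cdot(\varphi-x\delta)+\theta_k+a_k\delta].
\end{align}
The capacitance matrix $M$ and the inverse inductance matrix $\Lambda$ are positive definite, so every mode is inductively shunted. We have $E_k>0$, and the nonzero vectors $b_k$ are the rows of a $K\times N$ matrix $B$. Each junction closes a loop, and we assume that the dc biases $\theta_k$ of these loops can be set independently. The vector $a\ne0$ gives the dc coupling of the line to the loops. These are all static parameters, which we take as known.

The unknown allocation is the vector $x\in\mathbb R^N$. For constant $\delta$, a translation of $\varphi$ removes it. Fluxonium is the case $N=K=1$, $b_1=a_1=1$, $x=1-m$.

We pass to the displaced frame \cite{Verney2019,Baskov2025,Lu2025}. Let $X(t)$ solve $M\ddot X+\Lambda X=\Lambda x\delta$. Shifting $\varphi$ by $X$ and $n$ by $M\dot X$ removes the drive from the quadratic terms. The drive then only adds $a_k\delta+b_k\cdot(X-x\delta)$ to the junction phase $\gamma_k=b_k\cdot\varphi+\theta_k$. At frequency $\omega$, the vector of added phases is $\alpha_x(\omega)\delta$, with
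\begin{equation}
\label{eq:alpha}
\alpha_x(\omega)=a+\sum_{p=1}^N\frac{\omega^2}{\nu_p^2-\omega^2}\,x_p\,Be_p .
\end{equation}
Here $\Lambda e_p=\nu_p^2Me_p$ defines the normal modes of the circuit without its junctions, and $x=\sum_px_pe_p$. For a pulse whose spectrum is compact and avoids the $\pm\nu_p$, the shift $X$ vanishes before and after the drive.

The line multiplies all $K$ components of $\alpha_x$ by the same unknown number. The direction of $\alpha_x(\omega)$ is therefore the most that one can hope to learn at a given frequency. We will show that it can be learned.

\section{Methods}

We use three tools: an error bound for a change of waveform, a construction of causal lines, and an inversion of ac Stark shifts. All potentials are quadratic plus trigonometric. Their eigenfunctions are thus Schwartz functions and remain so under time evolution, which justifies the manipulations of unbounded operators below.

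We compare states by the angle $\Theta=\arccos|\langle\psi|\tilde\psi\rangle|$. The angle between a state and the kernel of a projector is $\arcsin\sqrt p$, where $p$ is the probability of the corresponding outcome. The triangle inequality then gives
\begin{equation}
\label{eq:angle}
|p-\tilde p|\le\big|\arcsin\sqrt p-\arcsin\sqrt{\tilde p}\,\big|\le\Theta .
\end{equation}

\begin{lemma}
\label{lem:error}
Let $\psi$ and $\tilde\psi$ evolve under $H_0[\phi]$ and $H_0[\tilde\phi]$ from the same eigenstate, of energy $\epsilon$. Let $s(t)$ be the standard deviation of $\varphi$ in $\psi(t)$. The final angle obeys
\begin{equation}
\label{eq:error}
\Theta\le E_L\int|\tilde\phi-\phi|\,s(t)\,dt .
\end{equation}
If $4E_Cn^2-E_J\cos\varphi\ge E_*$ and $R_0^2=2(\epsilon-E_*)/E_L$, then
\begin{equation}
\label{eq:radius}
s(t)\le R_0+\int_{-\infty}^t|\dot\phi|\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
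The first step is Pfeifer's argument \cite{Pfeifer1993}. Up to a scalar, the two Hamiltonians differ by $V=-E_L(\tilde\phi-\phi)(\varphi-\langle\varphi\rangle_\psi)$. Since $V\psi$ is orthogonal to $\psi$,
\[
\Big|\frac{d}{dt}\langle\psi|\tilde\psi\rangle\Big|=|\langle V\psi|\tilde\psi\rangle|\le\|V\psi\|\sin\Theta .
\]
Thus $|\dot\Theta|\le\|V\psi\|$, which gives Eq.~\eqref{eq:error}.

Next define $R^2=2(\langle H_0[\phi]\rangle_\psi-E_*)/E_L$. Then $R^2\ge\langle(\varphi-\phi)^2\rangle\ge s^2$. Also $dR^2/dt=-2\dot\phi\langle\varphi-\phi\rangle$, so $|\dot R|\le|\dot\phi|$. This gives Eq.~\eqref{eq:radius}.
\end{proof}

The filter that converts one allocation into another need not be causal. On a bounded band, a delay cures this.

\begin{lemma}
\label{lem:line}
Let $r(\omega)$ be real, even, and smooth near a compact set $S=-S$. There are lines $k_\tau$, with $\|k_\tau\|$ bounded, that have the following property. Let $g$ be any waveform with spectrum in $S$, $g(-\infty)=0$, and $\|\dot g\|_1<\infty$, and let $g_r$ be $g$ filtered by $r$. Then $\|(k_\tau*g)(\cdot+\tau)-g_r\|_1\to0$ as $\tau\to\infty$.
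\end{lemma}

\begin{proof}
Extend $r$ from $S$ to a smooth even function of compact support. Its inverse Fourier transform $k$ is a real Schwartz function, and $g_r=k*g$. Move the weight of $k$ at $t<-\tau$ to the point $-\tau$, and delay the result by $\tau$. This defines a line $k_\tau$ with $\|k_\tau\|\le\|k\|_1$. A translation by $t$ changes $g$ by at most $|t|\,\|\dot g\|_1$ in the $L^1$ norm. The error is therefore at most $\|\dot g\|_1\int_{-\infty}^{-\tau}|t\,k(t)|\,dt$, which tends to zero.
\end{proof}

Now drive the circuit of Eq.~\eqref{eq:Hx} with a weak off-resonant tone $\delta=\delta_0\cos\omega t$. Let $H$ be the static Hamiltonian, with real eigenfunctions $|l\rangle$ and transition frequencies $\omega_{il}=\epsilon_i-\epsilon_l$. Put $I_k=E_k\sin\gamma_k$ and
\begin{equation}
Q=\delta_0^2\,\alpha_x(\omega)\alpha_x(\omega)^T .
\end{equation}
Expanding the cosines in the displaced frame, second-order perturbation theory shifts level $l$ by $\frac14\sum_{jk}Q_{jk}\chi^l_{jk}$, where
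\begin{equation}
\label{eq:chi}
\chi^l_{jk}=\delta_{jk}E_k\langle\cos\gamma_k\rangle_l-\sum_i\frac{2\omega_{il}\langle l|I_j|i\rangle\langle i|I_k|l\rangle}{\omega_{il}^2-\omega^2}.
\end{equation}
For a degenerate level, we average over the multiplet. Spectroscopy gives the difference between the shifts of level $l$ and of the ground state. The coefficients $\chi^l_{jk}(\omega,\theta)$ depend only on the static circuit, while $Q$ does not depend on $l$ or $\theta$. Each measured shift is thus one linear equation for $Q$. The main technical step is to show that these equations have full rank.

\begin{lemma}
\label{lem:stark}
Suppose that $\mu_{jk}=b_j^TM^{-1}b_k\ne0$ for all $j,k$. There are $K(K+1)/2$ pairs $(l,\theta)$ and a discrete set $Z$ of frequencies, depending only on the static circuit, such that for every $\omega>0$ outside $Z$ the Stark shifts of these transitions determine $Q$.
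\end{lemma}

\begin{proof}
We first show that the functions $\cos\gamma_k$ and $\cos\gamma_j\cos\gamma_k$ have independent expectation values, in the following sense. Suppose that
\[
W(\gamma)=\sum_kc_k\cos\gamma_k+\sum_{j<k}c_{jk}\cos\gamma_j\cos\gamma_k
\]
has $\langle W\rangle_l=\langle W\rangle_0$ for all $l$ and $\theta$. We claim that all the coefficients vanish.

The assumption makes the thermal average of $W$ independent of the inverse temperature $\beta$. Put $U(\gamma)=\sum_kE_k\cos\gamma_k$. For a bounded continuous function $F(\gamma)$, the Feynman--Kac formula \cite{Simon} reads
\begin{equation}
\label{eq:FK}
\frac{\mathrm{Tr}(Fe^{-\beta H})}{\mathrm{Tr}\,e^{-\beta H_{\rm lin}}}=\mathbb E\Big[F(\gamma(0))\,e^{\int_0^\beta U(\gamma(t))dt}\Big],
\end{equation}
where $H_{\rm lin}$ is the quadratic part of $H$ and $\gamma(t)=\theta+B\varphi(t)$. The periodic Gaussian path $\varphi(t)$ has independent components at the Matsubara frequencies $\nu\in2\pi\mathbb Z/\beta$, with covariances $(\Lambda+\nu^2M)^{-1}/\beta$. Write $\varphi(t)=\bar\varphi+\xi(t)$, where $\bar\varphi$ is the $\nu=0$ component. Then $\bar\varphi$ is independent of $\xi$ and has covariance $\Lambda^{-1}/\beta$. The covariance of $\xi(0)$ is at most $\sum_{\nu\ne0}M^{-1}/\beta\nu^2=\beta M^{-1}/12$.

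Expand $W$ in the Fourier modes $e^{i\ell\cdot\gamma}$, $\ell\in\mathbb Z^K$, and let $W_0$ be the part with $B^T\ell=0$. As an operator, $W_0$ is the scalar $W_0(\theta)$. As $\beta\to0$, the exponential in Eq.~\eqref{eq:FK} tends to 1 uniformly, and the average over $\bar\varphi$ removes every other Fourier mode. The thermal average of $W$ therefore equals $W_0(\theta)$, and
\[
\mathrm{Tr}[(W-W_0)e^{-\beta H}]=0\quad\text{for all }\beta,\theta .
\]
Define the continuous periodic function
\[
G_\beta(\theta)=\mathbb E_\xi\Big[(W-W_0)(\theta+B\xi(0))\,e^{\int_0^\beta U(\theta+B\xi(t))dt}\Big].
\]
The vanishing trace says that $\mathbb E_{\bar\varphi}\,G_\beta(\theta+B\bar\varphi)=0$ for all $\theta$. This average multiplies the Fourier coefficient $\ell$ of $G_\beta$ by $\exp(-\ell^TB\Lambda^{-1}B^T\ell/2\beta)$, which is not zero. Hence $G_\beta=0$. Letting $\beta\to0$ now gives $W=W_0$ as functions on the whole $K$-torus.

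Since $b_k\ne0$, the function $W_0$ contains no term $\cos\gamma_k$, so $c_k=0$. Since $b_j+b_k$ and $b_j-b_k$ are not both zero, it lacks at least one of the terms $\cos(\gamma_j\pm\gamma_k)$. Both have the coefficient $c_{jk}/2$ in $W$, so $c_{jk}=0$. This proves the claim.

For each pair $(l,\theta)$, form the vector of the differences $\langle\cdot\rangle_l-\langle\cdot\rangle_0$ of the $K(K+1)/2$ functions in $W$. By the claim, these vectors span $\mathbb R^{K(K+1)/2}$. Choose pairs whose vectors are the rows of an invertible matrix $P$. Let $A(\omega)$ be the matrix with entries $\chi^l_{jk}-\chi^0_{jk}$, with the same rows and with columns $j\le k$.

The spectrum of $H$ is discrete and $I_k|l\rangle$ has finite mean energy. The numerators in Eq.~\eqref{eq:chi} are therefore absolutely summable, and $A(\omega)$ is meromorphic. Their sum is
\[
\langle[I_j,[H,I_k]]\rangle_l=\mu_{jk}E_jE_k\langle\cos\gamma_j\cos\gamma_k\rangle_l .
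\]
For $\omega=iy$ and $y\to\infty$, dominated convergence gives
\begin{align*}
\chi^l_{kk}&\to E_k\langle\cos\gamma_k\rangle_l,\\
y^2\chi^l_{jk}&\to-\mu_{jk}E_jE_k\langle\cos\gamma_j\cos\gamma_k\rangle_l\quad(j\ne k).
\end{align*}
After its columns are rescaled by nonzero factors, $A(iy)$ thus tends to $P$. So $\det A$ is not identically zero, and its zeros are isolated. Let $Z$ consist of these zeros, the frequencies $\nu_p$, and the one- and two-photon resonances of the levels used. Outside $Z$, the linear system for $Q$ is invertible.
\end{proof}

Temperature is only a device in this proof. The lemma concerns finitely many spectral lines, and it holds for any strength of the Josephson nonlinearity.

\section{Results}

We begin with the experiment of Ref.~\cite{Bryon2022}. Its parameters are $(E_J,E_C,E_L)/2\pi=(6.49,0.755,0.445)\,$GHz, so $\omega_L/2\pi=1.64\,$GHz. The flux starts between $0.498$ and $0.503$ flux quanta and ends at $0.812$, so the step in $\phi$ is $\Delta<1.98$. The generator has a $1\,$ns edge, and the shape on the chip is not reported.

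Such an edge is fast compared with the $20\,$MHz splitting at half flux. However, the leakage predicted in Ref.~\cite{Bryon2022} for $m=1$ comes from the motion of the potential wells, and the oscillation within a well has a frequency near $6\,$GHz. To quantify the consequence, we take the Gaussian edge
\begin{equation}
\phi_\sigma(t)=\phi_a+\frac{\Delta}{\sqrt{2\pi}\,\sigma}\int_{-\infty}^te^{-t'^2/2\sigma^2}dt' .
\end{equation}
A $10$--$90\%$ rise time of $1.00\,$ns corresponds to $\sigma=0.39\,$ns.

\begin{theorem}
\label{th:ramp}
For this device and $\sigma=0.39\,\mathrm{ns}$, the incomplete junction allocation $H_1[\phi_\sigma]$ has the following properties.

(a) Its transition probabilities are exactly those of the inductor allocation for a monotone ramp that stays within $0.015\,\Delta$ of $\phi_\sigma$.

(b) Starting from the ground state, its final state is within an angle $0.03$ of that of $H_0[\phi_{\sigma'}]$, where $\sigma'^2=\sigma^2+2/\omega_L^2$. This ramp has a rise time of $1.06\,\mathrm{ns}$.

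(c) The same final state is within an angle $0.48$ of that of $H_0[\phi_\sigma]$. For slower edges, this bound decreases as $1/\sigma$.
\end{theorem}

Final states are compared after the static translation that identifies the eigenstates of the two models.

\begin{proof}
We have $8E_C=37.95\,\mathrm{ns}^{-1}$, $\omega_L^2=106.1\,\mathrm{ns}^{-2}$, and $\sigma^2\omega_L^2=16.14$. Equation~\eqref{eq:eff} gives
\begin{align*}
\dot\phi_{\rm eff}&=\dot\phi_\sigma\Big[1+\frac{t^2/\sigma^2-1}{\sigma^2\omega_L^2}\Big]>0,\\
|\phi_{\rm eff}-\phi_\sigma|&\le\frac{\Delta}{\sqrt{2\pi e}\,\sigma^2\omega_L^2}<0.015\,\Delta .
\end{align*}
This proves (a).

To apply Lemma~\ref{lem:error}, we bound $R_0$. Positivity of $(n+i\lambda\sin\varphi)(n-i\lambda\sin\varphi)$ gives $n^2\ge\lambda\cos\varphi-\lambda^2\sin^2\varphi$. Minimizing the resulting quadratic in $\cos\varphi$ yields
\[
4E_Cn^2-E_J\cos\varphi\ge-4E_C\lambda^2-\frac{(E_J-4E_C\lambda)^2}{16E_C\lambda^2}.
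\]
With $\lambda=0.9$, we may take $E_*/2\pi=-3.91\,$GHz. For the ground-state energy, use a Gaussian trial state of variance $1/2$, centered at the multiple of $2\pi$ nearest to $\phi_a$:
\[
\epsilon\le2E_C-E_Je^{-1/4}+\tfrac12E_L(\pi^2+\tfrac12).
\]
Hence $\epsilon/2\pi<-1.23\,$GHz and $R_0<3.48$.

In (b) and (c), the reference flux $\phi$ is a Gaussian ramp and $|\phi_{\rm eff}-\phi|$ is even in $t$. Also $\phi(t)+\phi(-t)-2\phi_a=\Delta$. Lemma~\ref{lem:error} therefore gives
\begin{equation}
\label{eq:num}
\Theta\le E_L(R_0+\Delta/2)\,\|\phi_{\rm eff}-\phi\|_1 ,
\end{equation}
with $R_0+\Delta/2<4.47$. For (c), we insert $\|\ddot\phi_\sigma\|_1=\sqrt{2/\pi}\,\Delta/\sigma<4.06\,\mathrm{ns}^{-1}$ and $E_L/\omega_L^2=1/8E_C$. This gives $\Theta<4.47\times4.06/37.95<0.48$.

For (b), note that $\partial\phi_\sigma/\partial(\sigma^2)=\ddot\phi_\sigma/2$. So $\phi_{\rm eff}$ is the first-order Taylor approximation to $\phi_{\sigma'}$ in the variable $\sigma^2$. The norm
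\[
\|\phi_\sigma^{(4)}\|_1=\frac{(2+8e^{-3/2})\Delta}{\sqrt{2\pi}\,\sigma^3}<50.5\,\mathrm{ns}^{-3}
\]
decreases with $\sigma$, so the Taylor remainder has $L^1$ norm at most $\|\phi_\sigma^{(4)}\|_1/2\omega_L^4$. Equation~\eqref{eq:num} gives $\Theta<4.47\times50.5/(2\times37.95\times106.1)<0.03$.
\end{proof}

By (b), a $60\,$ps change of rise time imitates the change of allocation with fidelity $\cos^2\Theta>0.999$. Part (c) shows directly that the sudden approximation fails. It predicts leakage from the two lowest levels below $2\%$ for $m=0$ and above $50\%$ for $m=1$ \cite{Bryon2022}. By Eq.~\eqref{eq:angle}, these values would require $\Theta>0.64$. We do not claim that the actual edge was Gaussian. To exclude $m=1$, however, one must rule out every waveform compatible with the description of the experiment.

A conclusive test is nevertheless available. For $m>0$, the filter $D_m$ vanishes at
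\begin{equation}
\omega_m=\omega_L/\sqrt m ,
\end{equation}
and no stable line can cancel a zero. The next theorem shows that this zero suffices, and that it is the only resource.

\begin{theorem}
\label{th:null}
Let a fluxonium have allocation $m_0$ and line $h_0$, and let $m\ne m_0$.

(a) If $D_m$ has no zero in the compact set $S=-S$, then $m$ cannot be excluded by inputs with spectrum in $S$, whatever their amplitude and the dc bias.

(b) Suppose that $m>0$, that $\hat h_0(\omega_m)\ne0$, and that the qubit is biased so that $\omega_{10}=\omega_m$. Start in the ground state and apply
\[
u_T(t)=(c/T)\,w(t/T)\cos\omega_mt,
\]
where $w$ is a real Schwartz function with $\int w=1$. For every line $h$, allocation $m$ predicts an excitation probability $p$ with
\begin{equation}
\label{eq:null}
\sqrt p\le\frac{c\|h\|}{T}\frac{E_L}{\omega_m}\sqrt{\frac{4E_C}{\omega_m}}\Big(2\|w'\|_1+\frac{\|w''\|_1}{\omega_mT}\Big).
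\end{equation}
For every sufficiently small $c>0$, the true excitation probability stays bounded away from zero as $T\to\infty$.
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{lem:line} with $r=D_{m_0}/D_m$ and $g=h_0*(u+m\ddot u/\omega_L^2)$. The true effective flux is $\phi_a+g_r$. Allocation $m$ with the line $k_\tau*h_0$ has effective flux $\phi_a+k_\tau*g$. After removing the delay, which does not affect occupations, their $L^1$ distance tends to zero. Lemma~\ref{lem:error} and Eq.~\eqref{eq:angle} complete the argument.

(b) In $u_T+\ddot u_T/\omega_m^2$, the terms without a derivative of $w$ cancel. What remains obeys
\[
\|u_T+\ddot u_T/\omega_m^2\|_1\le\frac{c}{\omega_mT}\Big(2\|w'\|_1+\frac{\|w''\|_1}{\omega_mT}\Big).
\]
The line increases this norm by at most the factor $\|h\|$. Apply Eq.~\eqref{eq:error} with the undriven ground state as the reference. The sum rule $\sum_i\omega_{i0}|\langle i|\varphi|0\rangle|^2=4E_C$ gives $s^2\le4E_C/\omega_m$, and Eq.~\eqref{eq:null} follows.

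In the true model, the perturbation is $-E_Lg_T(t)\varphi$ with $g_T=h_0*(u_T+m_0\ddot u_T/\omega_L^2)$. Here $\|g_T\|_1\le Cc$, with $C$ independent of $c$ and of large $T$. The modulus of the first-order amplitude for $0\to1$ tends to
\[
\tfrac12c\,E_L\,|\langle1|\varphi|0\rangle|\,|\hat h_0(\omega_m)|\,|1-m_0/m| .
\]
The matrix element is nonzero. Indeed, the ground-state wave function $\psi_0$ is positive and $\psi_1$ has a single node $\varphi_1$, so $(\varphi-\varphi_1)\psi_0\psi_1$ has one sign.

Applying Duhamel's formula twice writes the exact remainder as a time-ordered double integral of two perturbations, with the full propagator between them. That propagator is unitary, so the remainder is at most $\frac12E_L^2C^2c^2\|\varphi\psi_0\|\,\|\varphi\psi_1\|$. For small $c$, the first-order term dominates for all large $T$.
\end{proof}

If the Fourier transform of $w$ has compact support, the pulses in (b) use an arbitrarily narrow band around $\omega_m$. The condition in (a) is therefore sharp.

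The qubit of Ref.~\cite{Bryon2022} tunes from $20\,$MHz to $5.018\,$GHz, so it can be biased at $1.64\,$GHz. The incomplete junction allocation predicts that a weak resonant tone on the flux line then produces no Rabi oscillation. For a long single-peaked pulse of height $A$, Eq.~\eqref{eq:null} gives $p\le(1.5\,\|h\|A)^2$, however long the pulse lasts. The inductor allocation predicts an ordinary resonant response.

A single pulse thus excludes $m=1$ for all lines with gain $\|h\|$ below a threshold, and this threshold grows in proportion to $T$. The null frequency does not depend on $E_J$ or on the dc bias. Repeating the test at all qubit frequencies from $1.64$ to $5.018\,$GHz covers every allocation $0.11\le m\le1$.

With one junction, allocations can only be excluded one at a time, and the null moves to infinite frequency as $m\to0^+$. A second junction removes this obstacle.

\begin{theorem}
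\label{th:multi}
Let the circuit of Eq.~\eqref{eq:Hx} have allocation $x$ and line $h_0$, and suppose that all $\mu_{jk}\ne0$. Call $\omega>0$ usable if $\omega\notin Z$ and $\hat h_0(\omega)\ne0$.

(a) If $\alpha_x(\omega)$ and $\alpha_{x'}(\omega)$ are linearly dependent for all $\omega$, then $x'$ cannot be excluded by pulses with spectrum in a compact set that avoids the $\pm\nu_p$ and the finitely many zeros of $\alpha_{x'}$. For $K=1$, this applies to every $x'$.

(b) Otherwise, the Stark shifts of Lemma~\ref{lem:stark} at any $2N$ distinct usable frequencies are incompatible with $x'$, for every line.

(c) Suppose that $K\ge2$, that the $\nu_p$ are distinct, and that each $Be_p$ is linearly independent of $a$. Then, for all $x$ outside a proper algebraic subset of $\mathbb R^N$, these $NK(K+1)$ shifts determine $x$ uniquely.
\end{theorem}

\begin{proof}
(a) On the given set, $\alpha_x=r\alpha_{x'}$ with $r=\alpha_x\cdot\alpha_{x'}/|\alpha_{x'}|^2$, which is real, even, and smooth. Apply Lemma~\ref{lem:line} to each added junction phase of the model $(x',h_0)$. With the lines $k_\tau*h_0$, these phases converge in $L^1$ to the true ones, up to a common delay. If the added phases differ by $f_k(t)$, the Hamiltonians in the displaced frame differ in norm by at most $\sum_kE_k|f_k|$. The propagators then differ by at most $\sum_kE_k\|f_k\|_1$, which tends to zero.

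(b) Suppose that $x'$ reproduces the shifts with some line. By Lemma~\ref{lem:stark}, it gives the same matrix $Q$ at each of the frequencies. Since the true $\delta_0$ is nonzero, the exterior product $\alpha_x\wedge\alpha_{x'}$ vanishes there. By Eq.~\eqref{eq:alpha}, each component of
\[
\prod_p(\nu_p^2-\omega^2)^2\;\alpha_x\wedge\alpha_{x'}
\]
is a polynomial in $\omega^2$ of degree at most $2N$. It also vanishes at $\omega=0$, where both vectors equal $a$. With $2N+1$ roots it vanishes identically, contrary to the assumption.

(c) Put $y=x'-x$. By (b), any compatible $x'$ satisfies
\[
\alpha_x(\omega)\wedge\sum_p\frac{y_p\,Be_p}{\nu_p^2-\omega^2}=0\quad\text{for all }\omega .
\]
After clearing denominators, this is a finite homogeneous linear system for $y$, with coefficients affine in $x$. At $x=0$ we have $\alpha_x=a$, and the residues give $y_p\,a\wedge Be_p=0$, so $y=0$. Some $N\times N$ minor of the system is thus a nonzero polynomial in $x$. Outside its zero set, $y=0$ is the only solution.
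\end{proof}

The simplest two-junction circuit also has a closed-form protocol. Split the fluxonium junction into two equal junctions of energy $E$. This replaces $E_J$ in Eq.~\eqref{eq:Hm} by $2E\cos(\zeta+\rho\delta)$. Here $2\zeta$ is the dc flux in the new loop, and $\rho$ is fixed by the dc coupling of the line to that loop. By Eq.~\eqref{eq:eff}, the perturbation at frequency $\omega$ is, to first order in $\delta$,
\[
\delta(t)\,[\,2E\rho\sin\zeta\cos\varphi-E_LD_m(\omega)\varphi\,].
\]
The biases $\pm\zeta$ have the same static Hamiltonian. They are therefore resonant with the same tone, which reaches the chip with the same unknown amplitude. Their weak-drive Rabi frequencies are $\Omega_\pm\propto|D_m(\omega_{10})\mp\kappa|$, where
\[
\kappa=\frac{2E\rho\sin\zeta\,\langle1|\cos\varphi|0\rangle}{E_L\langle1|\varphi|0\rangle}
\]
is a static quantity. At any bias with $\kappa\ne0$, solving for $m$ gives
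\begin{equation}
m=\frac{\omega_L^2}{\omega_{10}^2}\bigg[1-\kappa\Big(\frac{\Omega_-+\Omega_+}{\Omega_--\Omega_+}\Big)^{\pm1}\bigg].
\end{equation}
The upper sign applies when $|D_m(\omega_{10})|>|\kappa|$, and the lower sign otherwise. The line has canceled, and the formula covers $m=0$ and negative $m$ as well.

\section{Conclusion}

In fluxonium, the allocation of time-dependent flux acts as one more filter in the flux line. The $1\,$ns ramp of Ref.~\cite{Bryon2022} therefore does not exclude the incomplete junction allocation unless more is known about the waveform on the chip. A resonant tone at $\sqrt{8E_CE_L}$ can exclude it on the same device, for any stable line, and no band-limited test that avoids this frequency can. With two or more junctions, finitely many Stark shifts generically determine the whole allocation. This offers a way to check computed allocations \cite{You2019,Riwar2022,Lu2025,Kruti2026} against a measurement that is independent of the line.

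These statements concern the lossless models of Eqs.~\eqref{eq:Hm} and \eqref{eq:Hx}, with known static parameters. A stray charge drive proportional to $\delta$ would fill the null and has to be bounded separately. The impossibility results do not cover measurements of the field radiated during the drive. Lemma~\ref{lem:stark} proves that suitable transitions exist, but it does not bound their energy or the conditioning of the inversion. Circuits with compact modes, such as the unshunted SQUID, remain to be classified.

\end{document}
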